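\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[left=2.8cm,right=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\calU}{\mathcal U}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\lf}{\mathit{lf}}
\newcommand{\germ}{\tfrac{\prod}{\bigoplus}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\supp}{supp}
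\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\trans}{trans}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{The Bounded Isomorphism Conjecture\\ for Nonpositively Curved Spaces with Large Systole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract}
The bounded isomorphism conjecture is a coarse form of the $K$-theoretic Farrell--Jones conjecture. Zeggel proved it for spaces of graphs with large girth and bounded geometry. We remove the bounded geometry hypothesis and pass from graphs to nonpositively curved cube complexes of any bounded dimension. The same argument covers manifolds, buildings, hyperbolic graphs and box spaces of discrete subgroups of $GL_m(\bbR)$. We also show that the bound on the dimension cannot be dropped. In particular, the conjecture is false for general locally compact metric spaces.

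\tableofcontents

\section{Introduction}

The Baum--Connes conjecture and the Farrell--Jones conjecture both have counterparts for metric spaces. On the analytic side the limits of the coarse conjecture are well explored. Surjectivity fails for certain expanders \cite{HLS}. The maximal assembly map is bijective for graphs of large girth and bounded valence, but not surjective for box spaces of infinite property (T) groups \cite{WY}. Injectivity fails without bounded geometry \cite[Section 8]{Yu} and, according to the recent preprints \cite{OpenAI}, also with it.

The algebraic counterpart goes back to \cite{CP} and is called the \emph{bounded isomorphism conjecture} in \cite{Zbox,Zgirth}. It says that the assembly map
\begin{equation}\label{eq:assembly}
\colim_{d\geq0}H_*^{\lf}\big(P_d(X);\mathbb K_\calA^{\mathrm{alg}}\big)\longrightarrow K_*\big(\calC^{\lf}(X;\calA)\big)
\end{equation}
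is bijective for every locally compact metric space $X$ and every additive category $\calA$. For spaces of bounded geometry it is known in the case of finite decomposition complexity \cite{RTY}, for box spaces of groups that satisfy the Farrell--Jones conjecture with coefficients \cite{Zbox}, and for spaces of graphs with large girth \cite{Zgirth}. We extend the last result to the following spaces.

\begin{definition}
Given finite metric spaces $X_n$, we write $X=\bigsqcup_nX_n$ for their disjoint union with any metric that extends the given ones and satisfies $d(X_n,X\smallsetminus X_n)\to\infty$. Infinite distances are allowed. Vertex sets of graphs and complexes carry the edge-path metric.
\end{definition}

\begin{definition}
A \emph{convex space} is a proper metric space $H$ with a convex and consistent geodesic bicombing (see Section~\ref{sec:convex}), for example a proper CAT(0) space. It has \emph{type $(C,D)$}, where $C\geq1$ and $D\in\bbN$, if for $0<\varepsilon\leq1$ every ball of radius $2$ can be covered by at most $C\varepsilon^{-D}$ balls of radius $\varepsilon$.

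Actions of discrete groups $G$ on $H$ are assumed to be proper and isometric and to preserve the bicombing. The function $\disp(z):=\inf_{g\neq1}d(gz,z)$ descends to $Y=H/G$. Its infimum is the \emph{systole} $\sys(Y)$.
\end{definition}

If $H$ is the universal cover of $Y$, the systole is the infimal length of a non-contractible loop. For a graph this is the girth.

\subsection{Results}

\begin{theorem}\label{thm:cubes}
Let $Y_n$ be finite nonpositively curved cube complexes of uniformly bounded dimension with $\sys(Y_n)\to\infty$, and let $X_n$ be their vertex sets. Then \eqref{eq:assembly} is an isomorphism for every subspace $X$ of $\bigsqcup_nX_n$ and every $\calA$.

In particular, it is an isomorphism for every space of graphs with large girth.
\end{theorem}

The main theorem of \cite{Zgirth} is the case of dimension one and bounded valence. Theorem~\ref{thm:cubes} follows from a more general statement.

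\begin{theorem}\label{thm:general}
Fix $D$. For each $n$ let $G_n$ act on a convex space $H_n$ of type $(C_n,D)$, and put $Y_n=H_n/G_n$. Let $e_n\colon X_n\to Y_n$ be maps from finite metric spaces with a common Lipschitz constant. Suppose that for every $R$ there is $R'$, independent of $n$, such that $d(e_nx,e_nx')\leq R$ implies $d(x,x')\leq R'$. Assume one of the following.
\begin{enumerate}
\item[(a)] The $C_n$ are bounded, and $\min_{x\in X_n}\disp(e_nx)\to\infty$.
\item[(b)] The $Y_n$ are compact, $\sys(Y_n)\to\infty$, and the $H_n$ have uniformly finite asymptotic dimension.
\end{enumerate}
Then \eqref{eq:assembly} is an isomorphism for $X=\bigsqcup_nX_n$ and every $\calA$.
\end{theorem}

Case (a) needs no cocompactness. It therefore applies to the box spaces of every finitely generated discrete subgroup of $GL_m(\bbR)$. To our knowledge the Farrell--Jones conjecture is open for this class of groups. Further examples are listed in Corollary~\ref{cor:examples}.

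Without the bound on the dimension, Theorem~\ref{thm:cubes} fails already for flat tori.

\begin{theorem}\label{thm:counter}
Let $\calA$ be the category of finitely generated free modules over the commutative ring $\calR=\prod_{n\geq2}C^\infty(S^{n-1};\bbC)$.
\begin{enumerate}
\item Let $m_n\to\infty$ and $X=\bigsqcup_n(\bbZ/m_n)^n$, with the standard word metrics. Then the cokernel of \eqref{eq:assembly} in degree $1$ contains an element of infinite order.
\item There is a space of finite graphs for which the kernel of \eqref{eq:assembly} in degree $0$ contains an element of infinite order.
\end{enumerate}
\end{theorem}

This disproves the conjecture as stated in \cite{Zbox,Zgirth}. Both counterexamples have unbounded valence. We do not decide whether the conjecture holds for all spaces of bounded geometry.

\subsection{Outline}

Section~\ref{sec:basics} fixes notation. In Section~\ref{sec:outline} we state a criterion for the conjecture and divide the proof of Theorem~\ref{thm:general} into four steps, which occupy Sections~\ref{sec:step1} to \ref{sec:step4}. Section~\ref{sec:examples} deduces Theorem~\ref{thm:cubes} and the other examples. Section~\ref{sec:counter} proves Theorem~\ref{thm:counter} and depends only on Section~\ref{sec:basics}.

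As in \cite{Zgirth}, the overall strategy is that of Bartels, L\"uck and Reich \cite{BLR}: a transfer is followed by an induction over skeleta. The use of large balls as fibres of the transfer comes from the work on CAT(0) groups \cite{BL,Weg}, which was extended to bicombings in \cite{KR}. In place of long and thin covers we use a random height function, whose advantage is that it gives uniform constants. It is related to the marker functions of topological dynamics \cite{Lin}, a subject in which the local lemma has been used as well \cite{BF}.

\section{Basics}\label{sec:basics}

\subsection{Controlled Categories}

Balls are closed, and $X$ denotes a metric space whose balls are finite. For a set $V$, let $P(V)$ be the space of finitely supported probability measures on $V$, with the $\ell^1$-norm $\|\cdot\|$. We fix a small additive category $\calA$ and omit it from the notation. Index sets are taken from a fixed large set, so that the categories below are small.

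\begin{definition}[Cf.\ {\cite[Section 2]{Zgirth}}]
An object of $\calO_d(X)$ is a triple $(S,\pi,M)$. Here $S$ is a set, $M\colon S\to\operatorname{Ob}(\calA)$ is a map, and
\[\pi=(x,p,t)\colon S\to X\times P(X)\times\bbN\]
is such that $(x,t)$ is finite-to-one and $\supp p(s)\subseteq B_d(x(s))$.

A morphism is a matrix of morphisms $\varphi^s_{s'}\colon M(s)\to M'(s')$. We write $s\to s'$ if $\varphi^s_{s'}\neq0$, and we require:
\begin{enumerate}
\item[(O1)] $d(x(s),x(s'))$ and $|t(s)-t(s')|$ are bounded over all $s\to s'$.
\item[(O2)] For every $\varepsilon>0$ there is $t_0$ such that $s\to s'$ and $t(s)>t_0$ imply $\|p(s)-p(s')\|<\varepsilon$.
\end{enumerate}
Rows and columns are then finite. The supremum of $d(x(s),x(s'))$ over all $s\to s'$ is the \emph{propagation} of $\varphi$.

Put $\calO(X):=\bigcup_d\calO_d(X)$. The objects of $\calO_0(X)$ with $t=0$ form the full subcategory $\calC(X)=\calC^{\lf}(X;\calA)$.
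\end{definition}

For a sequence of additive categories, $\germ\calB_j$ denotes their product modulo the morphisms that vanish for almost all $j$. A \emph{$\calB$-module} is a contravariant additive functor from $\calB$ to abelian groups, and we identify objects with the modules they represent. A complex of modules is \emph{perfect} if, in the derived category, it is a direct summand of a bounded complex of objects.

We use the following standard properties of non-connective $K$-theory.
\begin{enumerate}
\item[(K1)] A Karoubi filtration $\calU\subseteq\calB$ gives a long exact sequence for the $K$-groups of $\calU$, $\calB$ and $\calB/\calU$, see \cite{CaP}. If $\calB$ has an additive endofunctor $F\cong\id\oplus F$, then $K_*(\calB)=0$.
\item[(K2)] $K$-theory commutes with filtered colimits. Since $\germ\calB_j\simeq\colim_J\prod_{j\geq J}\calB_j$, the projections give a natural map $K_*(\germ\calB_j)\to\prod_jK_*(\calB_j)/\bigoplus_jK_*(\calB_j)$.
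\item[(K3)] An additive functor $F$ from $\calB$ to perfect complexes of $\calB'$-modules induces a map $F_*\colon K_*(\calB)\to K_*(\calB')$. It is the usual map if $F$ takes values in $\calB'$, and it is unchanged under natural quasi-isomorphisms. If the values of $F$ are bounded below complexes of flat modules and $\Phi\colon\calB'\to\calB''$ is additive, then $\Phi_*F_*=(\Phi_!F)_*$, where $\Phi_!$ is extension of scalars.
\end{enumerate}
Property (K3) holds because $K_*(\calB)$ is the $K$-theory of perfect complexes, on which the bimodule $F$ acts by the derived tensor product; see \cite{Kel,Sch}.

\subsection{The Conjecture}

The Rips complex $P_d(X)\subseteq P(X)$ consists of the measures whose support has diameter at most $d$. We give it the path metric induced by the $\ell^1$-norm. Forgetting the coordinate $x$ is then an equivalence from $\calO(X)$ to the category $\colim_d\calO^{\lf}(P_d(X);\calA)$ of \cite{Zgirth}. Indeed, bounded path distance for some $d$ means bounded distance in $X$. Moreover, if $\|p-p'\|<1$, then the path distance lies between $\|p-p'\|$ and $2\|p-p'\|$, as one sees by passing through the normalization of $\min(p,p')$.

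The assembly map is a connecting homomorphism in a Karoubi sequence \cite[Section 3]{Zbox}. In the colimit this sequence reads
\begin{equation}\label{eq:les}
K_{i+1}(\calC(X))\to K_{i+1}(\calO(X))\to\colim_dH_i^{\lf}(P_d(X))\to K_i(\calC(X))\to K_i(\calO(X)).
\end{equation}
So the bounded isomorphism conjecture for $X$ takes the following form.

\begin{conjecture}\label{conj}
$K_*(\calO(X))=0$.
\end{conjecture}

\subsection{Convex Spaces}\label{sec:convex}

A \emph{geodesic bicombing} selects a constant speed geodesic $[0,1]\to H$ for each ordered pair of points. It is \emph{consistent} if subpaths of selected geodesics are selected. It is \emph{convex} if $u\mapsto d(\gamma(u),\gamma'(u))$ is convex for any two selected geodesics; see \cite{DL}.

A \emph{segment} is a selected geodesic parametrized by arc length, and $c_{z,x}$ is the segment from $z$ to $x$. In a convex space, segments depend continuously on their endpoints, and balls are convex, hence contractible. The distance between two segments of equal length is largest at an endpoint. Furthermore,
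\begin{equation}\label{eq:contract}
d\big(c_{z,x}(u),c_{z,x'}(u)\big)\leq\frac{2u\,d(x,x')}{d(z,x)}
\end{equation}
whenever both sides are defined. To see this, note that both points lie within $u\,d(x,x')/d(z,x)$ of $c_{z,x'}\big(u\,d(z,x')/d(z,x)\big)$.

Let $H$ have type $(C,D)$. By induction, a ball of integer radius $R\geq1$ in $H$ or in $H/G$ is covered by at most $C^R\varepsilon^{-D}$ balls of radius $\varepsilon\leq1$. Compact subsets of these spaces have Hausdorff dimension at most $D$, and therefore covering dimension at most $D$ \cite[Chapter VII]{HW}.

We use uniformly finite asymptotic dimension of the $H_n$ in its standard form in terms of partitions of unity. There is a number $D'$ such that for every $\lambda>0$ there are $R$ and $\lambda$-Lipschitz maps $\psi_n\colon H_n\to P(V_n')$ with two properties. All supports have at most $D'+1$ points, and each coordinate of $\psi_n$ vanishes outside a set of diameter at most $R$.

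\section{Proof Outline}\label{sec:outline}

The following notion is a version for metric spaces of strong transfer reducibility \cite{Weg}. A nested family of spaces takes the place of the homotopy action.

\begin{definition}\label{def:datum}
Let $N\geq0$ and $j\geq1$ be integers. Order $X\times[0,j]$ by setting $(x,r)\leq(x',r')$ if $d(x,x')\leq r'-r$. An \emph{$(N,j)$-transfer datum} on $X$ consists of a functor $Z$ from this poset to contractible spaces, a set $V$, and continuous maps $f\colon Z(x,r)\to P(V)$. All structure maps of $Z$ are denoted by $\iota$. We require:
\begin{enumerate}
\item[(T1)] Every $f(z)$ is supported on at most $N+1$ points. The sets
\[X_v:=\{x\mid v\in\supp f(z)\text{ for some $r$ and }z\in Z(x,r)\},\qquad v\in V,\]
have uniformly bounded diameter.
\item[(T2)] $\|f(\iota z)-f(z)\|\leq1/j$ for all $\iota$ and $z$.
\item[(T3)] For every $x$ there are a finite simplicial complex $E_x$ of dimension at most $N$ and maps $Z(x,j)\xrightarrow{\alpha}E_x\xrightarrow{\beta}Z(x,0)$ with the following property. For every $r$, the self-map $\iota\beta\alpha\iota$ of $Z(x,r)$ is homotopic to the identity by a homotopy whose tracks are mapped by $f$ to sets of diameter at most $1/j$.
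\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:criterion}
Suppose that there is $N$ such that $X$ has an $(N,j)$-transfer datum for every $j$. Then Conjecture~\ref{conj} holds for $X$.
\end{theorem}

\begin{definition}
A \emph{complex over $X$} is a simplicial complex, with the $\ell^1$-metric, together with a map $o$ from its vertices to $X$ such that $d(o(v),o(v'))$ is bounded over all edges $\{v,v'\}$.

Let $\Sigma=(\Sigma_j)_j$ be a sequence of complexes over $X$. An object of $\calO(X\mid\Sigma)$ is a sequence of objects $(S_j,\pi_j,M_j)$ of $\calO(X)$ with maps $y\colon S_j\to\Sigma_j$. For each $j$ we require $d(x(s),o(v))$ to be bounded over all $s\in S_j$ and $v\in\supp y(s)$. The morphisms are those morphisms $(\varphi_j)_j$ of $\germ\calO(X)$ for which
\[\sup\{\|y(s)-y(s')\|\mid s\to s'\text{ in }\varphi_j\}\longrightarrow0\qquad(j\to\infty).\]
All other bounds may depend on $j$. The functor $\Pr\colon\calO(X\mid\Sigma)\to\germ\calO(X)$ forgets $y$.
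\end{definition}

Suppose we are given transfer data $(Z_j,V_j,f_j)$ as in Theorem~\ref{thm:criterion}. Let $\Sigma_j\subseteq P(V_j)$ be the smallest subcomplex containing all values of $f_j$, and choose $o(v)\in X_v$. By (T1) this is a complex over $X$ of dimension at most $N$. We will construct a commutative diagram
\begin{center}
\begin{tikzcd}
& K_*\big(\calO(X\mid\Sigma)\big)=0\arrow[d,"\Pr_*"]\\
K_*\big(\calO(X)\big)\arrow[ur,"\trans_*"]\arrow[r,"\diag_*"'] & K_*\big(\germ\calO(X)\big).
\end{tikzcd}
\end{center}
By (K2) the diagonal functor induces an injection, so the diagram proves Theorem~\ref{thm:criterion}. The proof of Theorem~\ref{thm:general} thus has four steps.
\begin{enumerate}
\item Construct a height function on a convex space (Lemma~\ref{lem:height}).
\item Use it to construct transfer data (Proposition~\ref{prop:data}).
\item Define $\trans_*$ and show that the diagram commutes (Lemmas~\ref{lem:perfect} and \ref{lem:commutes}).
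\item Show that $K_*(\calO(X\mid\Sigma))=0$ (Proposition~\ref{prop:trivial}).
\end{enumerate}

\section{The Height Function (Step 1)}\label{sec:step1}

Fix an integer $\ell\geq5$ and put $L:=(4D+3)\ell$. The interval $[0,L]$ contains the \emph{blocks} $I_i:=[2i\ell,(2i+1)\ell]$ for $0\leq i\leq2D+1$. We look for a function whose minima over the blocks of a segment are never all close to each other. A tie imposes $2D+1$ conditions, while segments depend on only $2D$ parameters.

\begin{lemma}\label{lem:height}
There is $\varepsilon=\varepsilon(C,D,\ell)>0$ with the following property. If $G$ acts on a convex space $H$ of type $(C,D)$, then there is a $G$-invariant $1$-Lipschitz function $h\colon H\to[0,2]$ such that the numbers $b_i(c):=\min_{I_i}h\circ c$ satisfy
\[\max_ib_i(c)-\min_ib_i(c)\geq\varepsilon\]
for every segment $c\colon[0,L]\to H$ with $\disp(c(0))\geq3L$.
\end{lemma}

\begin{proof}
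Call the segments in the statement \emph{relevant}. Let $q\colon H\to Y=H/G$ be the projection, and let $V\subseteq Y$ be a maximal subset with pairwise distances at least $1$. A ball of radius $2L+6$ contains at most $Q:=3^DC^{2L+6}$ points of $V$. Choose $\omega_v\in[0,1]$, $v\in V$, independently and uniformly, and put
\[h(z):=\min_{v\in V}\big(\omega_v+d(qz,v)\big).\]
This function is invariant and $1$-Lipschitz, with values in $[0,2]$. Only points $v$ with $d(qz,v)\leq2$ matter for the minimum.

\emph{A single segment.} Let $c$ be relevant. For $g\neq1$ we have $d(gc(u),c(u'))\geq3L-2L=L$. So the sets $qc(I_i)$ have pairwise distance at least $5$. Now
\[b_i(c)=\min_v\big(\omega_v+d(qc(I_i),v)\big),\]
where $v$ runs over the at most $Q$ points of $V$ within distance $2$ of $qc(I_i)$. These index sets are disjoint, so the $b_i(c)$ are independent. If $b_i(c)$ lies in a given interval of length $\eta$, then so does one of the terms of the minimum. This has probability at most $Q\eta$. Conditioning on $b_0(c)$, we get
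\begin{equation}\label{eq:prob}
\mathbb P\big(\max_ib_i(c)-\min_ib_i(c)<5\varepsilon\big)\leq(10Q\varepsilon)^{2D+1}.
\end{equation}

\emph{All segments.} For $w\in V$ fix a lift $\tilde w\in H$, and consider the relevant segments that start in $B_1(\tilde w)$. Cover $B_1(\tilde w)$ and $B_{L+1}(\tilde w)$ by balls of radius $\varepsilon\leq1$. For each pair of such balls, pick one of these segments joining them, if there is one. This gives at most $C^{L+2}\varepsilon^{-2D}$ \emph{test segments}. By convexity, every relevant segment starting in $B_1(\tilde w)$ is uniformly $2\varepsilon$-close to one of them.

Let $\mathsf B_w$ be the event that the inequality inside \eqref{eq:prob} holds for some test segment at $w$. Then
\[\mathbb P(\mathsf B_w)\leq C^{L+2}(10Q)^{2D+1}\varepsilon,\]
and we choose $\varepsilon$ so that this is at most $1/(4Q)$. The event $\mathsf B_w$ depends only on the $\omega_v$ with $d(v,w)\leq L+3$. It is therefore independent of the family of all $\mathsf B_{w'}$ with $d(w,w')>2L+6$, which omits at most $Q$ events.

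Under these two conditions the Lov\'asz local lemma \cite{EL} says that any finitely many of the $\mathsf B_w$ can be avoided simultaneously. The $\mathsf B_w$ are open subsets of the compact space $[0,1]^V$, so some $\omega$ avoids all of them.

Every relevant segment has a translate starting in some $B_1(\tilde w)$. Its numbers $b_i$ differ from those of a test segment by at most $2\varepsilon$. Their range is thus at least $5\varepsilon-4\varepsilon$.
\end{proof}

\section{The Transfer Data (Step 2)}\label{sec:step2}

\subsection{Averaging along Segments}

Averaging a map along a long segment makes it almost invariant under shifting the segment. A plain average spreads the mass thinly. The height function allows us to average so that a fixed share of the mass comes from a single point.

\begin{lemma}\label{lem:average}
Let $D$, $j$ and $\delta>0$ be given, and choose $\ell\geq5$ so that $L=(4D+3)\ell\geq2j/\delta$. Let $G$ act on a convex space $H$ of type $(C,D)$ and on a set $V$. Let $\nu\colon H\to P(V)$ be equivariant and uniformly continuous.

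Then there is a number $T$, depending only on $C,D,j,\delta,\ell$ and a modulus of continuity of $\nu$, and there are probability measures $F(x,z)\in\ell^1(V)$, defined for $d(x,z)\leq T+j$. They are equivariant in $(x,z)$, continuous in $z$, and satisfy:
\begin{enumerate}
\item $\|F(x,z)-F(x',z)\|\leq\delta$ if $d(x,x')\leq j$.
\item $\|F(x,z)-F(x,z')\|\leq\delta$ if $z'$ lies on $c_{z,x}$ and $d(x,z')\geq T$.
\item $F(x,z)$ is an average of values of $\nu$ on $B_{T+j}(x)$.
\item If $\disp\geq3L$ on $B_{T+j}(x)$, then $F(x,z)\geq\nu(z_0)/(32D+24)$ for some $z_0\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\varepsilon$ and $h$ from Lemma~\ref{lem:height}. Put $a:=2L/\varepsilon$, $L':=L+4a$ and $J:=[2a,2a+L]$. For a segment $c\colon[0,L']\to H$ and $u\in J$, define
\[m_c(u):=\min_{u'\in[0,L']}\big(a\,h(c(u'))+|u-u'|\big)\in[0,2a].\]
Only the $u'$ with $|u-u'|\leq2a$ matter here. Set
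\[\mu(c):=\frac1{2L}\int_J\Big(\nu\big(c(u-m_c(u))\big)+\nu\big(c(u+m_c(u))\big)\Big)\,du.\]
This is a probability measure, and it is equivariant in $c$. We need three properties of it.

\emph{Continuity.} If $c$ and $c'$ are uniformly $\eta$-close, then $|m_c-m_{c'}|\leq a\eta$. The points at which $\nu$ is evaluated are then $(a+1)\eta$-close. So $\mu$ is uniformly continuous, with a modulus determined by $a$ and that of $\nu$.

\emph{Shifts.} Let $c$ and $c'=c(s+\cdot)$ be pieces of one longer segment, with $0\leq s\leq j$. The integrand for $c'$ at $u$ equals the integrand for $c$ at $u+s$ whenever $u,u+s\in J$. Hence $\|\mu(c)-\mu(c')\|\leq2j/L\leq\delta$.

\emph{A heavy point.} Suppose that $\disp(c(2a))\geq3L$. Lemma~\ref{lem:height}, applied to $c|_J$, gives an interval $I\subseteq J$ of length $\ell$ and a point $u_0\in J$ with $h\circ c\geq h(c(u_0))+\varepsilon$ on $I$. For $u,u'\in I$ we obtain
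\[a\,h(c(u'))+|u-u'|\geq a\,h(c(u_0))+2L>a\,h(c(u_0))+|u-u_0|.\]
So for $u\in I$ the minimum defining $m_c(u)$ is attained only outside $I$. Separating the $u'$ to the left of $I$ from those to the right, we find constants $k_-,k_+$ with
\[m_c(u)=\min(k_-+u,\;k_+-u)\qquad(u\in I).\]
Thus one of the functions $u\mp m_c(u)$ is constant on an interval of length $\ell/2$. It follows that
\[\mu(c)\geq\frac{\ell}{4L}\,\nu(z_0)=\frac{\nu(z_0)}{16D+12}\quad\text{for some $z_0$ on $c$.}\]

Now let $T\geq2(L'+j)$. Let $\lambda\colon[0,\infty)\to[0,1]$ be $0$ up to $T/2$, equal to $1$ from $T$ on, and affine in between. Define
\[F(x,z):=\big(1-\lambda(d(x,z))\big)\,\nu(z)+\lambda(d(x,z))\,\mu\big(c_{z,x}|_{[0,L']}\big).\]
Property 3 is clear, and 2 is the estimate for shifts. Property 4 holds because one of the two coefficients is at least $1/2$.

For 1 we may assume $d(x,z)\geq T/2$, since otherwise either the roles of $x,x'$ can be exchanged or both measures equal $\nu(z)$. The coefficients for $x$ and $x'$ differ by at most $2j/T$. By \eqref{eq:contract}, the segments $c_{z,x}$ and $c_{z,x'}$ are $4jL'/T$-close on $[0,L']$. As $\mu$ does not depend on $T$, property 1 holds once $T$ is large enough.
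\end{proof}

\subsection{Construction of the Data}

\begin{proposition}\label{prop:data}
Under the hypotheses of Theorem~\ref{thm:general}, there is $N$ such that $X$ has an $(N,j)$-transfer datum for every $j$.
\end{proposition}

\begin{proof}
Scaling the metric of $X$ by a constant factor, we may assume that all $e_n$ are $1$-Lipschitz. For $x\in X_n$ choose a lift $\tilde x\in H_n$ of $e_nx$. Define $Q:=3^D(\sup_nC_n)^2$ in case (a) and $Q:=(D+1)(D'+1)$ in case (b). Put
\[\theta:=\frac1{2Q(32D+24)},\qquad N:=\max\big(D,\lceil1/\theta\rceil\big).\]
Now fix $j$, put $\delta:=\theta/(8j)$, and choose $L$ as in Lemma~\ref{lem:average}. We drop the index $n$ from $H$, $G$ and $Y$.

\medskip
\emph{Invariant measures.} For all large $n$ we construct a number $T$, a set $V$, and probability measures $\bar F(x,z)$ on $V$, defined for $x,z\in H$ with $d(x,z)\leq T+j$. They will be $G$-invariant and continuous in $z$, and satisfy:
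\begin{enumerate}
\item[(i)] Properties 1 and 2 of Lemma~\ref{lem:average} hold with $2\delta$ in place of $\delta$.
\item[(ii)] If $x$ lies over $e_n(X_n)$, then $\bar F(x,z)$ has a coordinate that is at least $2\theta$.
\item[(iii)] If the supports of $\bar F(x,z)$ and $\bar F(x',z')$ meet, then $d(qx,qx')\leq R$, where $R$ does not depend on $n$.
\end{enumerate}

In case (a), let $V\subseteq Y$ be a maximal subset with pairwise distances at least $1$, with the trivial $G$-action. Let $\nu(z)$ be the normalization of $v\mapsto\max(0,2-d(qz,v))$. Its support has at most $Q$ points, and $\nu$ is $4Q$-Lipschitz. Lemma~\ref{lem:average} gives $\bar F:=F$ with a number $T$ that is independent of $n$. Since $\disp$ is $2$-Lipschitz, the hypothesis of property 4 holds over $e_n(X_n)$ for large $n$. This gives (ii). Property 3 gives (iii) with $R=2(T+j+2)$.

In case (b), take $n$ so large that $\sys(Y)\geq3L$. Then $H\to Y$ is a principal $G$-bundle. Choose a finite open cover of $Y$ of multiplicity at most $D+1$ by sets over which this bundle is trivial, indexed by a set $V_0$. A subordinate partition of unity lifts to an equivariant map $\nu\colon H\to P(G\times V_0)$ whose supports have at most $D+1$ points. By cocompactness it is uniformly continuous. Lemma~\ref{lem:average} gives $F$ and $T$, where $T$ may now depend on $n$.

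Let $\psi\colon H\to P(V')$ be a $(\delta/j)$-Lipschitz map as in Section~\ref{sec:convex}, with diameter bound $R$ independent of $n$. Put $V:=V_0\times V'$ and
\[\bar F(x,z)(v,v'):=\sum_{g\in G}F(x,z)(g,v)\cdot\psi(g^{-1}x)(v').\]
This is invariant and satisfies (i). Each value of $\nu$ has a coordinate that is at least $1/(D+1)$, and each value of $\psi$ has one that is at least $1/(D'+1)$. So (ii) follows from property 4. If the two supports in (iii) meet, then $d(g^{-1}x,g'^{-1}x')\leq R$ for some $g,g'$. This proves (iii).

\medskip
\emph{Cutting off small coordinates.} For $x$ over $e_n(X_n)$ put
\[f(x,z):=\frac{(\bar F(x,z)-\theta)_+}{\|(\bar F(x,z)-\theta)_+\|},\]
where the positive part is taken in each coordinate. By (ii) the denominator is at least $\theta$, so the passage from $\bar F$ to $f$ is $(2/\theta)$-Lipschitz. Hence $f$ has properties 1 and 2 of Lemma~\ref{lem:average} with the bound $4\delta/\theta=1/(2j)$. Its supports have at most $1/\theta$ points, and it inherits (iii).

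\medskip
\emph{The datum.} Choose $n_0$ such that for $n\geq n_0$ the construction above applies, $d(X_n,X\smallsetminus X_n)>j$, and $\disp>2j$ on $e_n(X_n)$. For $x\in X_n$ with $n\geq n_0$ define
\[Z(x,r):=B_{T+r}(\tilde x),\qquad f(z):=f(\tilde x,z).\]
If $(x,r)\leq(x',r')$, there is exactly one $g\in G$ with $d(g\tilde x,\tilde x')\leq j$. It satisfies $d(g\tilde x,\tilde x')\leq r'-r$, and we let $\iota$ be multiplication by $g$. Uniqueness makes $Z$ a functor. We take the sets $V$ for different $n$ to be disjoint.

On the finite set $\bigsqcup_{n<n_0}X_n$ let every $Z(x,r)$ be a point. Add one element to $V$ for each class of points of this set at finite distance from each other, and let $f$ be the corresponding point mass.

Condition (T1) follows from (iii) and the hypothesis on the $e_n$. For (T2), invariance gives $f(\tilde x,z)=f(g\tilde x,gz)$, which is within $1/(2j)$ of $f(\tilde x',gz)$.

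It remains to check (T3) for $n\geq n_0$. Moving points along their segments to $\tilde x$ deforms $Z(x,j)$ onto $Z(x,0)$. This deformation preserves every $Z(x,r)$, and its tracks have $f$-diameter at most $1/(2j)$. Let $\rho$ be the resulting retraction.

Choose $\eta>0$ such that $f$ maps subsets of the compact space $Z(x,0)$ of diameter at most $\eta$ to sets of diameter at most $1/(2j)$. Let $E_x$ be the nerve of a finite open cover of $Z(x,0)$ of multiplicity at most $D+1$ by non-empty sets of diameter at most $\eta$. A partition of unity gives $\alpha_0\colon Z(x,0)\to E_x$. Define $\beta$ by sending each vertex to a point of the corresponding set and coning geodesically along an ordering of the vertices. Since balls are convex, $\beta$ takes values in $Z(x,0)$ and $d(\beta\alpha_0z,z)\leq\eta$. The radial deformation followed by the geodesic homotopy from $\id$ to $\beta\alpha_0$ proves (T3) for $\alpha:=\alpha_0\rho$.
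\end{proof}

\section{The Transfer (Step 3)}\label{sec:step3}

Fix transfer data as in Theorem~\ref{thm:criterion} and write $\calB:=\calO(X\mid\Sigma)$. The transfer tensors an object with the singular chains of the spaces $Z_j(x,r)$. Morphisms increase $r$, so we pass to the colimit over $r$. This plays the role of the tilde construction of \cite{BR} that is used in \cite{BLR,Zgirth}.

\subsection{Chain Complexes}

For a singular simplex $\sigma$ of $Z_j(x,r)$, let $|\sigma|\subseteq\Sigma_j$ be the image of $f_j\circ\sigma$. A homomorphism $u$ between groups of singular chains is \emph{$\varepsilon$-small} if $|\sigma'|$ lies in the closed $\varepsilon$-neighbourhood of $|\sigma|$ whenever $\sigma'$ occurs in $u(\sigma)$. The boundary operator is $0$-small. The maps $\iota_*$ and the prism operators of the homotopies in (T3) are $1/j$-small.

\begin{definition}
Let $A=(S,\pi,M)$ be an object of $\calO(X)$. A \emph{family} $\calF$ of degree $k$ and level $r$ assigns to all $j\geq r$ and $s\in S$ a finite set $\calF_j(s)$ of singular $k$-simplices of $Z_j(x(s),r)$, such that
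\[\sup\{\diam|\sigma|\mid s\in S,\ \sigma\in\calF_j(s)\}\longrightarrow0\qquad(j\to\infty).\]
The $j$-th index set of the object $A\otimes\calF$ of $\calB$ consists of the pairs $(s,\sigma)$ with $\sigma\in\calF_j(s)$; it is empty for $j<r$. The maps $\pi$ and $M$ are evaluated at $s$, and $y(s,\sigma)$ is the value of $f_j$ at the first vertex of $\sigma$.

Let $\trans^r_k(A)$ be the colimit of the $\calB$-modules $A\otimes\calF$ over the directed set of all such families.
\end{definition}

Let $\varphi\colon A\to A'$ be a morphism. Suppose that for large $j$ and each $s\to s'$ we are given an $\varepsilon_j$-small homomorphism
\[u\colon C_k\big(Z_j(x(s),r)\big)\to C_l\big(Z_j(x(s'),r')\big),\qquad\text{where }\varepsilon_j\to0.\]
For a family $\calF$, let $\calF'_j(s')$ consist of the simplices that occur in $u(\sigma)$ for some $s\to s'$ and $\sigma\in\calF_j(s)$. This is again a family, and the matrix $\varphi\otimes u$ is a morphism $A\otimes\calF\to A'\otimes\calF'$ in $\calB$. We obtain a map $\trans^r_k(A)\to\trans^{r'}_l(A')$. This construction respects sums and composition.

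In particular, $\id\otimes\partial$ makes $\trans^r_*(A)$ a chain complex. If $\varphi$ has propagation at most $r'-r$, then $\varphi\otimes\iota_*$ is a chain map $\trans^r_*(A)\to\trans^{r'}_*(A')$. Since the $Z_j$ are functors,
\[\trans(A):=\colim_r\trans^r_*(A)\]
defines an additive functor from $\calO(X)$ to complexes of $\calB$-modules. Its terms are filtered colimits of representable modules and hence flat.

\begin{lemma}\label{lem:perfect}
The complex $\trans(A)$ is perfect.
\end{lemma}

\begin{proof}
Measure subsets of the complexes $E_{j,x}$ of (T3) by their images under $f_j\beta$. After subdivision all simplices have diameter at most $1/j$ in this sense. Order the vertices, so that the simplicial chains form a subcomplex $C_*^\Delta(E_{j,x})$ of the singular chains.

There are a chain map $\zeta\colon C_*(E_{j,x})\to C_*^\Delta(E_{j,x})$ and a chain homotopy $\eta$ with $\partial\eta+\eta\partial=\id-\zeta$, such that $\zeta\sigma$ and $\eta\sigma$ lie in the smallest subcomplex $E'$ containing $\sigma$. They are constructed by induction on the degree. The chain $\sigma-\eta\partial\sigma$ is a cycle modulo $C_*^\Delta(E')$, and $C_*(E')/C_*^\Delta(E')$ is acyclic, so this chain can be written as $\partial\eta\sigma+\zeta\sigma$. Both $\zeta$ and $\eta$ are $1/j$-small.

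Define a complex $E(A)$ in $\calB$ in the same way as the objects $A\otimes\calF$, using all simplices of $E_{j,x(s)}$ and the map $f_j\beta$. It is concentrated in degrees $0,\dots,N$. By (T2) and (T3), the maps $\alpha\iota\colon Z_j(x,r)\to E_{j,x}$ induce $2/j$-small chain maps, and they are compatible as $r$ varies. So we have chain maps
\[\trans(A)\xrightarrow{\ \id\otimes\zeta\alpha_*\iota_*\ }E(A)\xrightarrow{\ \id\otimes\beta_*\ }\trans^0_*(A)\longrightarrow\trans(A).\]
On each $\trans^r_*(A)$ the composite is chain homotopic to the canonical map, by means of $\eta$ and the prism operators of (T3). It therefore induces the identity on homology. So $\trans(A)$ is a direct summand of $E(A)$ in the derived category.
\end{proof}

By (K3) we obtain the map $\trans_*\colon K_*(\calO(X))\to K_*(\calB)$.

\subsection{Commutativity}

\begin{lemma}\label{lem:commutes}
$\Pr_*\circ\trans_*=\diag_*$.
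\end{lemma}

\begin{proof}
The terms of $\Pr_!\trans(A)$ are the colimits of the modules $\Pr(A\otimes\calF)$. The augmentation of singular chains gives a natural map $\Pr_!\trans(A)\to\diag(A)$. By (K3) it suffices to show that the augmented complex is exact.

Consider a cycle in this complex, evaluated at an object $B$. It is represented by a morphism $\varphi\colon B\to\Pr(A\otimes\calF)$, or by a morphism $B\to\diag(A)$ in degree $-1$. After increasing the level $r$ we may assume that its boundary vanishes at level $r$.

Choose positive numbers $\varepsilon_j\to0$ that exceed $\diam|\sigma|$ for all simplices in $\calF_j$. The singular simplices with $\diam|\sigma|<\varepsilon_j$ span a subcomplex of $C_*(Z_j(x,r))$. By the theorem on small simplices it computes the homology of $Z_j(x,r)$. As this space is contractible, the augmented subcomplex has a chain contraction $\kappa$.

The map $\kappa$ need not be small. However, the simplices that occur in $\kappa\sigma$ for $\sigma$ in $\calF$ form a family $\calF'$, and the matrix $\id\otimes\kappa$ does not change $\pi$. So it is a morphism $\Pr(A\otimes\calF)\to\Pr(A\otimes\calF')$ in $\germ\calO(X)$; the same holds in degree $-1$. Our cycle is the boundary of $(\id\otimes\kappa)\varphi$.
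\end{proof}

\section{Trivial $K$-Theory (Step 4)}\label{sec:step4}

\subsection{Disjoint Simplices}

\begin{lemma}\label{lem:swindle}
If every $\Sigma_j$ is a disjoint union of simplices, then $K_*(\calO(X\mid\Sigma))=0$.
\end{lemma}

\begin{proof}
Choose a vertex in each component of each $\Sigma_j$. For an index $s$, let $o(s)\in X$ be the image of the vertex chosen in the component of $y(s)$. For fixed $j$, the distance $d(x(s),o(s))$ is bounded. Different components have distance $2$. So for any morphism and all large $j$, the relation $s\to s'$ implies $o(s)=o(s')$.

Define a functor $F$ by replacing $S_j$ with $S_j\times\bbN$. The index $(s,k)$ has the same $x$, $y$ and $M$ as $s$, and
\[t(s,k):=t(s)+k,\qquad p(s,k):=\lambda p(s)+(1-\lambda)\delta_{o(s)},\qquad\lambda:=\frac{t(s)+1}{t(s)+k+1}.\]
On morphisms, $F$ repeats the given matrix for each $k$.

Only (O2) needs checking. Fix a large $j$, and suppose that $|t(s)-t(s')|\leq c$ for all $s\to s'$. The values of $\lambda$ at $(s,k)$ and $(s',k)$ differ by at most $c/(t(s,k)+1)$. Hence
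\[\|p(s,k)-p(s',k)\|\leq\frac{(t(s)+1)\,\|p(s)-p(s')\|+2c}{t(s,k)+1}.\]
Given $\varepsilon$, take $t_0$ as in (O2). The right-hand side is then at most $\varepsilon+(2t_0+2+2c)/(t(s,k)+1)$, which proves (O2) for the new morphism.

Finally, $\|p(s,k)-p(s,k+1)\|\leq2/(t(s,k)+1)$. So the shift in $k$ gives a natural isomorphism $\id\oplus F\cong F$, and (K1) applies.
\end{proof}

\subsection{Induction over the Dimension}

\begin{proposition}[Cf.\ {\cite[Section 7]{BLR}}]\label{prop:trivial}
If $\dim\Sigma_j\leq N$ for all $j$, then $K_*(\calO(X\mid\Sigma))=0$.
\end{proposition}

\begin{proof}
The case $N=0$ is part of Lemma~\ref{lem:swindle}. Let $N\geq1$. For $y\in\Sigma_j$ let $w(y)$ be the $(N+1)$-st largest coordinate of $y$. This function is $1$-Lipschitz and vanishes exactly on the $(N-1)$-skeleton.

Let $\calU(\Sigma)\subseteq\calO(X\mid\Sigma)$ be the full subcategory of objects with $\sup_{s\in S_j}w(y(s))\to0$. It is a Karoubi filtration. Indeed, any null sequence $(\varepsilon_j)$ determines a direct summand $\{s\mid w(y(s))\leq\varepsilon_j\}$ of a given object, and every morphism from or to $\calU(\Sigma)$ factors through such a summand. A morphism $(\varphi_j)$ vanishes in the quotient if and only if
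\begin{equation}\label{eq:null}
\sup\{w(y(s))\mid s\to s'\text{ in }\varphi_j\}\longrightarrow0.
\end{equation}
Every point $y$ of an $N$-simplex lies within $2w(y)$ of its boundary. Hence $\calU(\Sigma)$ is equivalent to the category for the $(N-1)$-skeleta, and its $K$-theory vanishes by induction. By (K1), the category $\calO(X\mid\Sigma)$ has the same $K$-theory as its quotient by $\calU(\Sigma)$.

Let $\Delta_j$ be the disjoint union of the closed $N$-simplices of $\Sigma_j$. The preceding discussion applies to $\Delta$ as well. In view of Lemma~\ref{lem:swindle}, it remains to show that
\[\calO(X\mid\Delta)/\calU(\Delta)\longrightarrow\calO(X\mid\Sigma)/\calU(\Sigma)\]
is an equivalence. It is essentially surjective, since indices with $w(y(s))=0$ can be discarded. It is faithful by \eqref{eq:null}.

For fullness, note that points $y,y'$ in different components of $\Delta_j$ have images at distance at least $w(y)$ in $\Sigma_j$. So the entries of a morphism over $\Sigma$ that connect different components form a morphism satisfying \eqref{eq:null}. The remaining entries form a morphism over $\Delta$.
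\end{proof}

This completes the proofs of Theorems~\ref{thm:criterion} and \ref{thm:general}.

\section{Examples}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}]
By listing the components separately we may assume that the $Y_n$ are connected. Let $D\geq1$ bound their dimensions. The universal cover $H_n$ is a proper CAT(0) cube complex. By cocompactness, a ball of radius $2$ in $H_n$ meets a bounded number of cubes, so $H_n$ has type $(C_n,D)$ for some $C_n$.

By Wright's theorem \cite{Wri}, a CAT(0) cube complex of dimension at most $D$ has asymptotic dimension at most $D$. Applying this to the complex obtained by attaching $H_n$ to the $n$-th vertex of a ray shows that the bound holds uniformly. On the vertices of $Y_n$, the edge-path metric and the piecewise Euclidean metric differ by a factor of at most $\sqrt D$. So case (b) of Theorem~\ref{thm:general} applies to any subsets of the $X_n$.
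\end{proof}

\begin{corollary}\label{cor:examples}
Conjecture~\ref{conj} holds for $\bigsqcup_nX_n$ and all $\calA$ in each of the following cases.
\begin{enumerate}
\item The $X_n$ are finite subsets of closed Riemannian manifolds of a fixed dimension, with sectional curvature in $[-1,0]$ and injectivity radius tending to infinity.
\item The $X_n$ are the vertex sets of finite connected locally CAT(0) piecewise Euclidean complexes with uniformly bounded valence, finitely many shapes of cells in total, and systole tending to infinity. This includes such quotients of locally finite Euclidean buildings.
\item $X_n=G/G_n$, where $G$ is a finitely generated discrete subgroup of $GL_m(\bbR)$ and the $G_n$ are nested normal subgroups of finite index with trivial intersection.
\item The $X_n$ are the vertex sets of finite graphs $\Gamma_n/G_n$, where the $\Gamma_n$ are connected $\delta$-hyperbolic graphs of valence at most $k$, with $\delta$ and $k$ fixed, and the minimal displacement of non-trivial elements of $G_n$ tends to infinity.
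\end{enumerate}
\end{corollary}

\begin{proof}
In 1 and 2 the universal covers have a common type $(C,D)$, by volume comparison and by counting cells respectively. In 2 the edge-path metrics are uniformly bi-Lipschitz to the given ones. So case (a) applies.

For 3, take $H_n=GL_m(\bbR)/O(m)$, which is a homogeneous Hadamard manifold, and let $e_n$ be induced by an orbit map of $G$. The action of $G$ is proper, which gives the hypothesis on the $e_n$. By normality, the displacement function of $G_n$ is constant on the orbit. It tends to infinity because $\bigcap_nG_n=1$. Again case (a) applies.

For 4, let $H_n$ be the injective hull of the vertex set of $\Gamma_n$. By \cite[Theorem 1.1, Proposition 1.3 and Section 5]{Lang}, it is a proper, locally finite complex of $\ell^\infty$-polytopes. Its dimension and its distance from $\Gamma_n$ are bounded in terms of $\delta$ and $k$. By \cite[Theorems 1.1 and 1.2]{DL}, it has a unique convex bicombing, which is consistent. So $G_n$ preserves this bicombing and acts cocompactly, and $H_n$ has type $(C_n,D)$ with $D$ independent of $n$. Hyperbolic graphs of bounded valence have finite asymptotic dimension \cite{Roe05}, and attaching the $\Gamma_n$ to a ray gives uniformity. Case (b) applies.
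\end{proof}

\section{Unbounded Dimension}\label{sec:counter}

In this section $\calR$ and $\calA$ are as in Theorem~\ref{thm:counter}, and $n\geq2$. Let $\Lambda_n=(\bbZ+\frac12)^n$ be the grid graph, with its $\ell^1$-metric. We construct an automorphism of propagation one over $\Lambda_n$ that has a non-zero index at the origin. The origin has distance $n/2$ from $\Lambda_n$, so a Rips complex of fixed scale does not reach it when $n$ is large. Growing dimension is also the source of Yu's analytic counterexample \cite[Section 8]{Yu}. Here we need exact inverses of bounded propagation.

\subsection{An Automorphism of Propagation One}

Define the Clifford matrices $\Theta_n(v)$, $v\in\bbC^n$, by $\Theta_1=v_1$ and
\[\Theta_n=\begin{pmatrix}v_n&-\Theta_{n-1}^*\\ \Theta_{n-1}&\bar v_n\end{pmatrix}.\]
They are linear in the $v_i$ and $\bar v_i$, and $\Theta_n\Theta_n^*=\Theta_n^*\Theta_n=\sum_iv_i\bar v_i$. The restriction of $\Theta_n$ to $S^{2n-1}$ is the Bott generator of $\pi_{2n-1}$ of the stable unitary group \cite{ABS}. Consequently (see \cite{BS}),
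\begin{equation}\label{eq:bott}
\int_{S^{2n-1}}\tr\big(\Theta_n^{-1}\mathrm d\Theta_n\big)^{2n-1}\neq0.
\end{equation}

Let $\phi(u)=e^{-1/u}$ for $u>0$ and $\phi(u)=0$ otherwise. For $u\in S^{n-1}$ put
\[a_i^\pm(u):=\phi(\pm u_i)\Big/\Big(\sum_k\phi(|u_k|)^2\Big)^{1/2}.\]
These functions are smooth, $a_i^+a_i^-=0$, and $\sum_i\big((a_i^+)^2+(a_i^-)^2\big)=1$. In the ring $C^\infty(S^{n-1})[\tau_1^{\pm1},\dots,\tau_n^{\pm1}]$ define
\[v_i:=a_i^+\tau_i+a_i^-,\qquad\bar v_i:=a_i^+\tau_i^{-1}+a_i^-.\]
Then $\sum_iv_i\bar v_i=1$, so $U_n:=\Theta_n(v)$ is invertible. Extend $U_n$ by the identity on the other factors of $\calR$. Let $\tau_i$ act by the $i$-th unit translation, on $\Lambda_n$ or on a quotient torus. Then both $U_n$ and $U_n^{-1}$ have propagation at most one.

The same formulas define a smooth map $v\colon S^{n-1}\times(S^1)^n\to S^{2n-1}$. The point $-(1,\dots,1)/\sqrt n$ has exactly one preimage, namely $u=(1,\dots,1)/\sqrt n$ and $\tau=(-1,\dots,-1)$. Near it, $\tau$ gives the arguments of the $v_i$ and $a^+(u)$ gives their absolute values. The derivative of $a^+\colon S^{n-1}\to\bbR^n$ at this point is a positive multiple of the inclusion of the tangent space. Hence $v$ has degree $\pm1$.

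\subsection{The Index}

For $p\in P(\Lambda_n)$ let $b(p):=\sum_xp(x)x\in\bbR^n$ be its barycentre. The invariant below is built from commutators with half-spaces, as in coarse index theory \cite{Roe93}.

\begin{lemma}\label{lem:index}
Let $W\subseteq\Lambda_n$ carry a finite-valued metric that dominates the $\ell^\infty$-distance. Suppose that
\begin{equation}\label{eq:miss}
\|b(p)\|_1\geq1\quad\text{for every $p\in P(W)$ supported in a ball of radius $d$.}
\end{equation}
Then there is a homomorphism $\ind\colon K_1(\calO_d(W))\to\bbC$ with the following properties.
\begin{enumerate}
\item If $W$ is finite, then $\ind$ vanishes on the image of $K_1(\calC(W))$.
\item Suppose that $U_n$ is an automorphism of an object with index set $\Lambda_n$, and that $b(p(s))$ is a positive multiple of $s$ for every $s\in\Lambda_n$. Then $\ind[U_n]\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Change coefficients along $\calR\to C^\infty(S^{n-1})$. For an object $A=(S,\pi,M)$, let $\chi_i$ be the diagonal matrix whose entry $\chi_i(s)$ is $1$ if the $i$-th coordinate of $b(p(s))$ is positive and $0$ otherwise. Adjoin exterior variables $\epsilon_1,\dots,\epsilon_n$ of degree one to the differential forms on $S^{n-1}$. On row and column finite matrices over this graded commutative algebra,
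\[\nabla:=\mathrm d+\Big[\sum_i\epsilon_i\chi_i,\,-\,\Big]\]
is a graded derivation with $\nabla^2=0$. Let $\Omega$ be the differential graded subalgebra generated by $\operatorname{End}(A)$. For $\omega\in\Omega$ of degree $2n-1$, let $\oint\omega$ be the integral over $S^{n-1}$ of the trace of the coefficient of $\epsilon_1\cdots\epsilon_n$.

\emph{The trace is a finite sum.} For a product of endomorphisms and their derivatives, the coefficient of $\epsilon_1\cdots\epsilon_n$ is a sum over paths $s_0\to\dots\to s_m$ of non-zero entries along which every $\chi_i$ changes its value. Along such a path
\[\|b(p(s_0))\|_\infty\leq\sum_k\|b(p(s_k))-b(p(s_{k+1}))\|_\infty.\]
By (O1) the right-hand side is bounded, so $x(s_0)$ lies in a finite set. By (O1) and (O2) it tends to zero as $t(s_0)\to\infty$, whereas the left-hand side is at least $1/n$ by \eqref{eq:miss}. So $t(s_0)$ is bounded too, and there are only finitely many such paths.

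It follows that $\oint$ is a graded trace. It vanishes on the image of $\nabla$, by Stokes' theorem and because commutators with the $\chi_i$ have zero diagonal. For any such closed graded trace, the formula
\[\ind(U):=\oint(U^{-1}\nabla U)^{2n-1}\]
defines a homomorphism $\operatorname{Aut}(A)\to\bbC$. This is the pairing of $K_1$ with odd cyclic cocycles \cite[Section III.3]{Con}. It is additive under direct sums. It is also invariant under isomorphisms $A\cong A'$, since these can be realized by conjugation in $A\oplus A'$. So it descends to $K_1$.

\emph{Ad 1.} Every object of $\calC(W)$ is isomorphic to one that is concentrated at a single point. There all commutators with the $\chi_i$ vanish.

\emph{Ad 2.} Here $\chi_i(s)$ depends only on the sign of $s_i$, and $U_n$ is translation invariant. Each term of the trace belongs to a closed path in $\Lambda_n$. For each $i$ it contains exactly one factor $\chi_i(s+w)-\chi_i(s)$, where $s\to s+w$ is a step of the path. The sum of such a term over all translates of the path factors over the $n$ coordinates, and the $i$-th factor sums to $w_i$.

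We may therefore replace $[\chi_i,-]$ by $\tau_i\,\partial/\partial\tau_i$, and the sum over $\Lambda_n$ by the constant term in the $\tau_i$. With $\epsilon_i=\mathrm d\tau_i/\tau_i$, the operator $\nabla$ becomes the exterior derivative on $S^{n-1}\times(S^1)^n$. Thus
\[\ind[U_n]=\pm\big(2\pi\sqrt{-1}\big)^{-n}\int_{S^{n-1}\times(S^1)^n}v^*\tr\big(\Theta_n^{-1}\mathrm d\Theta_n\big)^{2n-1}.\]
This is non-zero by \eqref{eq:bott}, because $v$ has degree $\pm1$.
\end{proof}

\subsection{The Counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:counter}.1]
Identify $X_n=(\bbZ/m_n)^n$ with $\Lambda_n/m_n\bbZ^n$. The $U_n$ and their inverses have propagation at most one. Together they define an automorphism in $\calC(X)$, and hence a class $\xi\in K_1(\calC(X))$. Suppose that $k\xi$ lies in the image of the assembly map. By \eqref{eq:les} and (K2), it vanishes in $K_1(\calO_d(X))$ for some $d$.

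Lifting to the covers gives a functor $\calO_d(X)\to\germ\calO_d(\Lambda_n)$, as follows. For large $n$, replace an index $s$ over $X_n$ by all pairs $(s,\tilde x)$ with $\tilde x\in\Lambda_n$ over $x(s)$, and lift $p(s)$ to $B_d(\tilde x)$. For a morphism of propagation at most $r$, place the entry $\varphi^s_{s'}$ between $(s,\tilde x)$ and $(s',\tilde x')$ whenever $d(\tilde x,\tilde x')\leq r$. Since $m_n\to\infty$, the covering maps are eventually injective on balls of any given radius. So for large $n$ this construction is independent of $r$, preserves (O2), and respects composition.

By (K2), we get $k[U_n]=0$ in $K_1(\calO_d(\Lambda_n))$ for almost all $n$. If $p$ is supported in $B_d(x)$, then $\|b(p)\|_1\geq\|x\|_1-d\geq n/2-d$. So \eqref{eq:miss} holds for $n\geq2d+2$, and Lemma~\ref{lem:index}.2 gives $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}.2]
Put $\rho=n+\frac12$. Let $W_n$ be the grid graph on $\Lambda_n\cap[-\rho,\rho]^n$, with an additional edge between any two boundary vertices at $\ell^\infty$-distance one. Let $X=\bigsqcup_nW_n$.

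Condition \eqref{eq:miss} holds for $W_n$ when $n\geq2d+2$. Indeed, let $p$ be supported in $B_d(x)$. If $\|x\|_\infty\geq d+1$, then $\|b(p)\|_\infty\geq1$. Otherwise $B_d(x)$ does not reach the boundary, and $\|b(p)\|_1\geq n/2-d$ as before.

We define an object of $\calO_1(X)$ with index set $\bigsqcup_n\Lambda_n$. For $s\in\Lambda_n$ put
\[M(s):=\calR^{2^{n-1}},\qquad t(s):=\lfloor\|s\|_\infty/n^2\rfloor,\qquad\bar s:=s\cdot\min(1,\rho/\|s\|_\infty).\]
Let $p(s)$ be the product measure with barycentre $\bar s$ on the vertices of the smallest grid cube containing $\bar s$. Let $x(s)$ be one of these vertices. For $s\in W_n$ this gives $p(s)=\delta_s$ and $t(s)=0$. For $s\notin W_n$ the cube lies in the boundary, so its vertices are pairwise adjacent. The map $(x,t)$ is finite-to-one.

Let $s,s'\in\Lambda_n$ be grid neighbours, not both in $W_n$. Then $\bar s$ and $\bar s'$ lie in the boundary, and $\|\bar s-\bar s'\|_\infty\leq2\rho/\|s\|_\infty\leq2$. Hence $x(s)$ and $x(s')$ are boundary vertices at $\ell^\infty$-distance at most $3$. They lie in equal or adjacent facets, so their distance in $W_n$ is at most $6$. Moreover, if $t(s)>0$, then
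\[\|p(s)-p(s')\|\leq2\|\bar s-\bar s'\|_1\leq\frac{4n\rho}{\|s\|_\infty}\leq\frac5{t(s)}.\]
These bounds do not depend on $n$. The $U_n$ therefore define an automorphism of our object, and so a class $\xi\in K_1(\calO(X))$.

Suppose that $k\xi$ comes from $K_1(\calC(X))$. Then this holds already in $K_1(\calO_d(X))$ for some $d\geq1$. Restriction to the components gives a functor $\calO_d(X)\to\germ\calO_d(W_n)$, and likewise for $\calC$. By (K2), the class $k[U_n]\in K_1(\calO_d(W_n))$ comes from $K_1(\calC(W_n))$ for almost all $n$. Since $b(p(s))=\bar s$ is a positive multiple of $s$, the two parts of Lemma~\ref{lem:index} give $k=0$.

By \eqref{eq:les}, the image of $\xi$ in $\colim_dH_0^{\lf}(P_d(X))$ has infinite order and lies in the kernel of the assembly map.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABS} M. Atiyah, R. Bott and A. Shapiro, Clifford modules, \emph{Topology} 3, suppl.~1 (1964).
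\bibitem{BL} A. Bartels and W. L\"uck, Geodesic flow for CAT(0)-groups, \emph{Geom. Topol.} 16 (2012).
\bibitem{BLR} A. Bartels, W. L\"uck and H. Reich, The $K$-theoretic Farrell--Jones conjecture for hyperbolic groups, \emph{Invent. Math.} 172 (2008).
\bibitem{BR} A. Bartels and H. Reich, On the Farrell--Jones conjecture for higher algebraic $K$-theory, \emph{J. Amer. Math. Soc.} 18 (2005).
\bibitem{BF} A. Bernshteyn and J. Frisch, Flows with minimal subdynamics, arXiv:2509.03139.
\bibitem{BS} R. Bott and R. Seeley, Some remarks on the paper of Callias, \emph{Comm. Math. Phys.} 62 (1978).
\bibitem{CaP} M. C\'ardenas and E. K. Pedersen, On the Karoubi filtration of a category, \emph{$K$-Theory} 12 (1997).
\bibitem{CP} G. Carlsson and E. K. Pedersen, Controlled algebra and the Novikov conjectures for $K$- and $L$-theory, \emph{Topology} 34 (1995).
\bibitem{Con} A. Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.
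\bibitem{DL} D. Descombes and U. Lang, Convex geodesic bicombings and hyperbolicity, \emph{Geom. Dedicata} 177 (2015).
\bibitem{EL} P. Erd\H os and L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975.
\bibitem{HLS} N. Higson, V. Lafforgue and G. Skandalis, Counterexamples to the Baum--Connes conjecture, \emph{Geom. Funct. Anal.} 12 (2002).
\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.
\bibitem{KR} D. Kasprowski and H. R\"uping, The Farrell--Jones conjecture for hyperbolic and CAT(0)-groups revisited, \emph{J. Topol. Anal.} 9 (2017).
\bibitem{Kel} B. Keller, On differential graded categories, \emph{Proc. ICM 2006}, Vol.~II.
\bibitem{Lang} U. Lang, Injective hulls of certain discrete metric spaces and groups, \emph{J. Topol. Anal.} 5 (2013).
\bibitem{Lin} E. Lindenstrauss, Mean dimension, small entropy factors and an embedding theorem, \emph{Publ. Math. IH\'ES} 89 (1999).
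\bibitem{OpenAI} OpenAI, \emph{A counterexample to the coarse Novikov conjecture} and \emph{Failure of rational injectivity for maximal coarse assembly}, preprints, github.com/openai/math, 2026.
\bibitem{RTY} D. Ramras, R. Tessera and G. Yu, Finite decomposition complexity and the integral Novikov conjecture for higher algebraic $K$-theory, \emph{J. Reine Angew. Math.} 694 (2014).
\bibitem{Roe93} J. Roe, Coarse cohomology and index theory on complete Riemannian manifolds, \emph{Mem. Amer. Math. Soc.} 104 (1993).
\bibitem{Roe05} J. Roe, Hyperbolic groups have finite asymptotic dimension, \emph{Proc. Amer. Math. Soc.} 133 (2005).
\bibitem{Sch} M. Schlichting, Negative $K$-theory of derived categories, \emph{Math. Z.} 253 (2006).
\bibitem{Weg} C. Wegner, The $K$-theoretic Farrell--Jones conjecture for CAT(0)-groups, \emph{Proc. Amer. Math. Soc.} 140 (2012).
\bibitem{WY} R. Willett and G. Yu, Higher index theory for certain expanders and Gromov monster groups, II, \emph{Adv. Math.} 229 (2012).
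\bibitem{Wri} N. Wright, Finite asymptotic dimension for CAT(0) cube complexes, \emph{Geom. Topol.} 16 (2012).
\bibitem{Yu} G. Yu, The Novikov conjecture for groups with finite asymptotic dimension, \emph{Ann. of Math.} 147 (1998).
\bibitem{Zbox} M. Zeggel, The bounded isomorphism conjecture for box spaces of residually finite groups, arXiv:2103.16967.
\bibitem{Zgirth} M. Zeggel, The bounded isomorphism conjecture for spaces of graphs with large girth, arXiv:2108.09700.
\end{thebibliography}

\end{document}
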